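\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A\arabic{ass}}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{IPA Estimates for Non-Smooth Functionals of Queueing Networks in
Heavy Traffic: Differentiation Commutes with the Brownian Limit.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stationary sensitivities of an open generalized
Jackson network in heavy traffic converge to those of its Brownian
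approximation. Feedback is allowed, the performance function may be
discontinuous, and the parameter may act on the service times or on the
routing probabilities. For service parameters, the ordinary IPA
estimate, computed on a single run, converges in $L^1$ to the Brownian
derivative as soon as the run is long compared with $(1-\rho)^{-2}$.
The same estimate yields the routing derivatives in the limit. The proof
uses neither regeneration nor convexity. It rests on a level-crossing
bound and on a law of large numbers along the path followed by a
perturbation. We require light tails and a uniform component in each
service distribution. An example with constant service times shows that
the conclusion can fail without this component.
\end{abstract}

\section{Introduction.}\label{sec:intro}

Consider an open network of $d$ single-server stations with renewal
arrivals, i.i.d.\ service times at each station and Markovian routing,
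that is, a generalized Jackson network. Let $Q(t)$ be the vector of
queue lengths. Suppose that the parameters of the network are at a
displacement $\eps u$ from values at which all the stations are
critically loaded, so that each $1-\rho_i$ is of order $\eps$. For a
real function $F$ and a network which starts empty, set
\[
J_{\eps,T}(u)=\frac1T\,\EE\int_0^TF(\eps Q(t))\,dt,
\qquad J_\eps(u)=\lim_{T\to\infty}J_{\eps,T}(u).
\]
To allocate capacity or to choose routes, one needs the gradient of the
stationary performance $J_\eps$. Outside the product-form case, there
are two main ways to obtain it.

The first is to differentiate a sample path. This is the Infinitesimal
Perturbation Analysis (IPA) of Ho and Cao~\cite{HC83}; see
Glasserman~\cite{Gla}. For a single queue, Konstantopoulos and
Zazanis~\cite{KZ} and Br\'emaud and Lasgouttes~\cite{BL} justified it in
steady state for functions of bounded variation, by means of Palm
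calculus and level crossings. The second of these papers also shows that
right and left derivatives may differ when the distributions have atoms.
For networks, the standard consistency proofs use regeneration
(Glasserman, Hu and Strickland~\cite{GHS}) or convexity of the sample
performance (Hu~\cite{Hu}). Convexity is lost with general routing or
with a function $F$ such as an indicator. Regeneration gives no useful
information in heavy traffic, since the mean time between two returns to
the empty state is of order $\eps^{-d}$ already in a Jackson network.
Routing probabilities are outside the direct scope of IPA. They call for
likelihood ratios (Glynn~\cite{Gly}, Reiman and Weiss~\cite{RW}) or for
phantom customers (Br\'emaud and V\'azquez-Abad~\cite{BV}).

The second way is to differentiate an approximation. Reiman~\cite{Rei}
proved that $\eps Q(t/\eps^2)$ converges to a reflected Brownian motion
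$Z$. Gamarnik and Zeevi~\cite{GZ} proved that the stationary
distributions converge as well; see also \cite{BuL09,BDM,DGX}. Thus
$J_\eps(u)$ tends to the stationary mean $J(u)$ of $F(Z)$. The
derivatives of the limiting model have been studied by Mandelbaum and
Ramanan~\cite{MR}, Dieker and Gao~\cite{DG}, and Lipshutz and
Ramanan~\cite{LR}. To our knowledge, it has not been shown that they
approximate the derivatives of the network.

Our purpose is to prove that they do:
\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\nabla J_\eps(u)=\nabla\lim_{\eps\to0}J_\eps(u)=\nabla J(u).
\end{equation}
We also prove that IPA computes this limit from any run of length
$T\gg\eps^{-2}$, which is the length needed to estimate the performance
itself. Equality (\ref{eq:goal}) cannot be deduced from the diffusion
limit alone. In Example~\ref{ex:lattice}, the right derivative of
$J_\eps$ is zero for every $\eps$, while that of $J$ is positive.

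Section~\ref{sec:construction} describes the network and the way in
which a perturbation travels through it. Section~\ref{sec:service}
contains the main theorem, on service parameters, and the
counterexample. Routing and admission probabilities are treated in
Section~\ref{sec:other}, and Section~\ref{sec:estimate} explains how the
estimates are computed. The appendix states the facts on the Brownian
limit that we borrow from the literature.

\section{Construction of the network.}\label{sec:construction}

The nodes are the stations $I=\{1,\dots,d\}$ and a finite set $S$ of
sources. Node $i$ has an i.i.d.\ sequence of positive durations
$\sigma_{i,k}$, with mean $1/\mu_i$. It also has an i.i.d.\ sequence of
destinations in $I\cup\{0\}$, with law $(P_{ij})_j$, where $0$ is the
outside. All these sequences are independent. A station works whenever
it holds a customer, and a source always works. The end of the $k$-th
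duration at node $i$ is the \emph{event} $e=(i,k)$. It occurs at a time
$t_e$ and sends one customer to the $k$-th destination of $i$.

The service times are $\sigma_{i,k}(\theta)=G_i(\xi_{i,k},\theta)$,
$i\in I$, where the $\xi_{i,k}$ are i.i.d.\ and $\theta$ lies in a
closed ball $\Theta$ centered at the origin of a Euclidean space. The
durations of the sources do not depend on $\theta$. Put
$\lambda_i=\mu_i$ for $i\in S$, and let
$\lambda_j=\sum_{i\in I\cup S}\lambda_iP_{ij}$ for $j\in I$. The vectors
$\lambda=\lambda(P)$ and $\mu=\mu(\theta)$ are indexed by $I$.

\begin{ass}\label{ass:model}
The network has the following properties:
\begin{enumerate}
\item for some routing matrix $P^\circ$, whose restriction to
$I\times I$ has spectral radius less than one,
$\mu(0)=\lambda(P^\circ)$;
\item $\theta\mapsto G_i(\xi,\theta)$ is positive and continuously
differentiable, and $K_i(\xi)=\sup_\Theta|\nabla G_i(\xi,\theta)|$ has
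moments of all orders;
\item $\EE[\sigma_{i,1}-z\mid\sigma_{i,1}>z]$ is bounded uniformly in
$i\in I\cup S$, in $\theta$, and in the $z\geq0$ for which it is defined.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:uniform}
There are $p>0$ and, for each station $i$, a compact interval of positive
length in $(0,\infty)$, such that for all $\theta$ the law of
$\sigma_{i,1}(\theta)$ is at least $p$ times the uniform law on this
interval.
\end{ass}

Condition \ref{ass:model}-(iii) is of the kind used in \cite{GZ}. It
holds for bounded, gamma and phase-type distributions.
Assumption~\ref{ass:uniform} allows atoms and supports which move with
$\theta$, so that no likelihood ratio in $\theta$ need exist. It says
nothing about the sources, which may be periodic.

We take
\[
\theta=\eps b,\qquad P=P^\circ+\eps B,\qquad u=(b,B),
\]
where the rows of $B$, column $0$ included, sum to zero, and $B_{ij}=0$
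whenever $P^\circ_{ij}=0$. Then $(\mu-\lambda)/\eps$ converges to a
linear function $\delta(u)$. We work on the open set
$\cU=\{u:\delta_i(u)>0\text{ for all }i\}$.

Throughout, $N=\eps^{-2}$, $u$ stays in a compact set $\cK\subset\cU$,
and $\eps$ is small. The \emph{state} $x(t)$ consists of $Q(t)$ and the
ages of the durations in progress; it is a strong Markov process. The
lemmas are stated for an arbitrary initial state $x$, for which we write
$\bar x=1+\eps|Q(0)|$. Services which begin after time $0$ are called
\emph{fresh}. The $L^q$ norm is $\|\cdot\|_q$, where $q\in[2,\infty)$ is
arbitrary. Constants $C,c>0$ may depend on $q$, $\cK$, $F$ and the data
of the model, but not on $\eps$, $u$, $x$ or time.

\paragraph{Chains.}
Let $A_{i,k}$ be the time of the $k$-th arrival at station $i$, the
initial customers arriving at time $0$. Then
\begin{equation}\label{eq:lindley}
t_{i,k}=\sigma_{i,k}+\max(t_{i,k-1},A_{i,k}).
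\end{equation}
If $t_{i,k-1}$ achieves this maximum, we call $(i,k-1)$ a
\emph{predecessor} of the fresh service $(i,k)$. If $A_{i,k}$ achieves
it, every event which sends a customer to $i$ at that time is a
predecessor, and we call the link a \emph{switch}. Just before a switch,
$Q_i\leq1$.

By following predecessors from $e$, we reach an event of a source or a
service in progress at time $0$. The services met form a \emph{chain} of
$e$. The time of the source event, or $0$ in the second case, is the
\emph{origin} of the chain. Its services cover, without overlap, the
interval from the origin to $t_e$. When there are ties, an event may have
several chains.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item If the service times $\sigma$ are replaced by $\tilde\sigma$, then
$\tilde t_e\leq t_e+\sum(\tilde\sigma-\sigma)^+$, where the sum is over
the services completed by time $t_e$. This remains true if finitely many
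service times are zero.
\item If the service times depend on a real parameter in a continuously
differentiable way, then $t_e$ has a right derivative $t'_e$. It is the
sum of the derivatives $\sigma'$ along some chain of $e$.
\end{enumerate}
\end{lem}

In (ii), and wherever we use it, the parameter either is a component of
$\theta$ or affects finitely many durations. The number of events before
a given time is therefore locally bounded in the parameter.

\begin{proof}
When $(i,k)$ starts, the event $(i,k-1)$ and $k$ arrivals at $i$ have
taken place. Part (i) follows by induction on the order in which the
events are executed.

Hence $t_e$ is continuous in the parameter. Locally, it is at each point
equal to one of finitely many smooth functions, namely an origin plus
the durations of a sequence of services. The difference quotient is
continuous in the increment $h>0$ and has finitely many limit points as
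$h\downarrow0$, so it converges. One of the sequences is a chain for
arbitrarily small $h$. By continuity, it is also a chain at $h=0$.
\end{proof}

\paragraph{Integration by parts.}
Fix $\theta$. By \ref{ass:uniform}, we can attach to each service a
Bernoulli variable $\beta_{i,k}$ with mean $p$, such that the pairs
$(\xi_{i,k},\beta_{i,k})$ are i.i.d.\ at each station and $\sigma_{i,k}$
is uniform given $\beta_{i,k}=1$. We then say that the service is
\emph{marked}. Choose a smooth function $\chi_i\geq0$ which vanishes at
both ends of the interval, and put
\[
\omega_{i,k}=\beta_{i,k}\chi_i(\sigma_{i,k}),\qquad
\psi_{i,k}=-\beta_{i,k}\chi_i'(\sigma_{i,k}).
\]
We normalize $\chi_i$ so that $\EE\omega_{i,k}=1$. Both variables are
bounded, and $\EE\psi_{i,k}=0$. Let $\Phi$ be an integrable function of
the durations and destinations, Lipschitz in $\sigma_{i,k}$ on the
interval with an integrable constant. An integration by parts gives
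\begin{equation}\label{eq:parts}
\EE\Bigl[\omega_{i,k}\frac{\partial\Phi}{\partial\sigma_{i,k}}\Bigr]
=\EE[\psi_{i,k}\Phi].
\end{equation}
This is the familiar link between pathwise derivatives and likelihood
ratios (see L'Ecuyer~\cite{Lec}). Its use on one component of a
distribution is borrowed from work on limit theorems, such as Bally and
Caramellino~\cite{BC}.

Given the marks and all the other variables, the fresh marked durations
are independent and uniform. Almost surely, then, two chains ending at
the same time contain the same fresh marked services. A chain ending at
a source event, or at a given deterministic time, contains none. So the
derivative of $t_e$ with respect to a fresh marked duration is $1$ if
that service lies on the chains of $e$, and $0$ otherwise.

Choose real numbers $c_i$ and integers $n_i$, and call the first $n_i$
fresh services of station $i$ \emph{selected}. Define
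\begin{equation}\label{eq:Omega}
\Omega_e=\sum_{\substack{(i,k)\text{ selected,}\\\text{on a chain of }e}}
c_i\,\omega_{i,k},
\qquad
\Psi=\sum_{(i,k)\text{ selected}}c_i\,\psi_{i,k},
\end{equation}
with $\Omega_e=0$ for source events. Let $\Phi(t)$ be either a Lipschitz
function of $Q(t)$ or minus the number of services completed by time
$t$. Let $\Delta_e$ be its decrease at the event $e$. Summing
(\ref{eq:parts}), we obtain for $0<s_1<s_2$
\begin{equation}\label{eq:ibp}
\EE\sum_{s_1\leq t_e<s_2}\Omega_e\Delta_e
=\EE\Bigl[\Psi\int_{s_1}^{s_2}\Phi(t)\,dt\Bigr].
\end{equation}
The order given to simultaneous events does not matter here, because they
have the same $\Omega_e$.

\paragraph{Moment bounds.}
Let $\ee_j$ be the unit vectors of $\RR^d$, with $\ee_j=0$ for
$j\notin I$. Put $R_i=\ee_i-\sum_jP_{ij}\ee_j$. The matrix $R$ with
columns $R_i$, $i\in I$, has a non-negative inverse. Let $D_i(t)$ count
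the events of node $i$ up to time $t$, and let $Y_i(t)$ be $\mu_i$ times
its idle time. Let $\Xi(t)$ be the sum, over the events up to time $t$,
of the unit vector of the destination minus its mean. Then
\begin{align}
Q(t)&=Q(0)-\sum_{i\in I\cup S}D_i(t)R_i+\Xi(t)\label{eq:flow}\\
&=Q(0)+X(t)-R(\mu-\lambda)t+RY(t),\label{eq:reflect}
\end{align}
where $X(t)=\Xi(t)+\sum_{i\in I\cup S}(\mu_it-Y_i(t)-D_i(t))R_i$. We
denote by $\cF_t$ the history of the events up to time $t$, together with
the variables $\xi$ and $\beta$ of the completed services.

\begin{lem}\label{lem:moments}
For every initial state and every $\ell\geq1$:
\begin{enumerate}
\item $\|D_i(\ell)\|_q\leq C\ell$ and
$\|\sup_{t\leq\ell}|X(t)|\|_q\leq C\sqrt\ell$. Moreover $|X-M|\leq C$ for
some $\cF_t$-martingale $M$;
\item $|Y(\ell)|+\sup_{t\leq\ell}|Q(t)-Q(0)|
\leq C(\eps\ell+\sup_{t\leq\ell}|X(t)|)$;
\item $\sup_{t\geq0}\|Q(t)\|_q\leq C\bar x/\eps$.
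\end{enumerate}
\end{lem}

\begin{proof}
(i) By \ref{ass:model}-(iii), the residual duration $r_i(t)$ at node $i$
has a uniformly exponential tail given $\cF_t$. The two moment bounds are
then the usual ones for renewal processes and for martingales with
bounded increments. Put
\begin{equation}\label{eq:Xcirc}
X^\circ(t)=\Xi(t)+\sum_{(i,k)\text{ begun in }(0,t]}(\mu_i\sigma_{i,k}-1)R_i .
\end{equation}
This is a martingale when each duration is revealed as it begins, and
$X(t)=X^\circ(t)+\sum_i\mu_i(r_i(0)-r_i(t))R_i+O(1)$. We may take
$M(t)=\EE[X^\circ(t)+\sum_i\mu_ir_i(0)R_i\mid\cF_t]$.

(ii) Read coordinate $i$ of (\ref{eq:reflect}) at the end of the last
idle period of station $i$ in $[0,\ell]$. This gives
$Y_i(\ell)\leq\sum_{j\in I}P_{ji}Y_j(\ell)+\sup_{t\leq\ell}|X(t)|+C\eps\ell$,
which also holds if there is no idle period. Multiply by $R^{-1}$, then
use (\ref{eq:reflect}) again.

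(iii) Let $V=R^{-1}Q$ and $w=R^{-1}(1,\dots,1)$, so that
$\sum_{j\in I}P_{ji}w_j=w_i-1$. Choose a constant $\eta>0$ with
$2w_i\eta\eps\leq\mu_i-\lambda_i$ for all $i$. Fix $t$ and put
\[
H=\sup_{0\leq s\leq t}\bigl(|R^{-1}(X(t)-X(t-s))|-\eta\eps s\bigr),\qquad
m=\sup_{i,\;0\leq s\leq t}\Bigl(\frac{V_i(t-s)}{w_i}-2\eta\eps s\Bigr).
\]
Given $i$ and $s$, let $t-s'$ be the supremum of the times up to $t-s$ at
which $Q_i=0$, with $s'=t$ if there are none. Whenever $Q_i=0$, we have
$V_i=\sum_{j\in I}P_{ji}V_j$. Since $Y_i$ is constant on $[t-s',t-s]$,
equation (\ref{eq:reflect}) gives
\begin{align*}
V_i(t-s)&\leq|V(0)|+(w_i-1)(m+2\eta\eps s')+2(H+\eta\eps s')
 -(\mu_i-\lambda_i)(s'-s)\\
&\leq|V(0)|+(w_i-1)m+2H+2w_i\eta\eps s .
\end{align*}
It follows that $m\leq|V(0)|+2H$.

It remains to bound $H$. By (i), the range $s\leq N$ contributes at most
$C/\eps$ to $\|H\|_q$. By (i) and the inequality $(y-a)^+\leq y^3/a^2$,
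the range $2^kN\leq s\leq2^{k+1}N$ contributes at most $C2^{-k/2}/\eps$.
Thus $\|H\|_q\leq C/\eps$.
\end{proof}

\section{The IPA estimator in heavy traffic.}\label{sec:service}

We consider performance functions of the form
\begin{equation}\label{eq:F}
F(z)=f\bigl(z,g_1(a_1\cdot z),\dots,g_r(a_r\cdot z)\bigr),
\end{equation}
where $f$ is Lipschitz, the $g_k$ are bounded and non-decreasing, and the
vectors $a_k$ are non-zero. This class contains the queue lengths, the
functions of bounded variation of one queue length or of the total
population, and the indicators of polyhedra.

Fix a direction $\dot b$. A prime denotes the right derivative with
respect to $\theta$ in this direction, and $t'_e=0$ for source events.
Execute simultaneous events in increasing order of $t'_e$. Let $\Delta_e$
be the value of $F(\eps Q)$ before $e$ minus its value after $e$. The
right derivative of $T^{-1}\int_0^TF(\eps Q(t))\,dt$ with respect to $b$,
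in the direction $\dot b$, is the IPA estimate
\begin{equation}\label{eq:ipa}
\phi_{\eps,T}(u)=\frac\eps T\sum_et'_e\,\Delta_e .
\end{equation}
The sum is over the events with $t_e<T$ and those with $t_e=T$ and
$t'_e<0$.

For a fixed horizon, this estimate is unbiased. Indeed, the number of
events before $T$ is bounded by the renewal counts of the durations
$\inf_\Theta\sigma_{i,k}(\theta)$. By Lemma~\ref{lem:chain}-(i) and
\ref{ass:model}-(ii), the time average is then Lipschitz in $b$ with an
integrable constant. So $J_{\eps,T}$ is Lipschitz in $b$, and its right
derivative is $\EE\phi_{\eps,T}$.

\begin{thm}\label{thm:main}
Suppose that \ref{ass:model} and \ref{ass:uniform} hold, that $F$ has the
form (\ref{eq:F}), and that the network starts empty. Then
$\partial_{\dot b}J$ exists and is continuous on $\cU$. For every compact
$\cK\subset\cU$,
\[
\sup_{u\in\cK}\EE\bigl|\phi_{\eps,T}(u)-\partial_{\dot b}J(u)\bigr|
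\longrightarrow0
\qquad\text{as }\eps\to0\text{ and }\eps^2T\to\infty .
\]
\end{thm}

\begin{example}
Let $F(z)=\mathbf 1_{\{z_1>y\}}$. Then $\Delta_e=1$ when $Q_1$ crosses
the level $y/\eps$ downwards, $\Delta_e=-1$ when it crosses upwards, and
$\Delta_e=0$ otherwise. Formula (\ref{eq:ipa}) is the network counterpart
of the level-crossing estimate of \cite{BL}. It converges to the
derivative of the stationary probability that $Z_1>y$.
\end{example}

The limit $J_\eps$ exists when the network is positive Harris recurrent
(see Dai~\cite{Dai}), the required integrability being given by
Lemma~\ref{lem:moments}. We assume that it exists whenever we mention it.
As in \cite{BL}, it need not be differentiable. In heavy traffic,
however, all its one-sided derivatives have the same limit.

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, the upper and lower,
right and left derivatives of $J_\eps$ in the direction $\dot b$ converge
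to $\partial_{\dot b}J$, uniformly on compact subsets of $\cU$.
\end{cor}

\begin{proof}
Let $\eta>0$. For small $\eps$ and all large $T$, the right derivative of
$J_{\eps,T}-J$ is at most $\eta$ in absolute value on $\cK$. This
function is therefore $\eta$-Lipschitz along the segments of $\cK$ with
direction $\dot b$. The property is preserved as $T\to\infty$.
\end{proof}

Let us explain the idea of the proof of the theorem. A chain depends on
which customer opened each busy period, and this information is lost in
the diffusion limit. We do not try to identify the limit of the chains.
We show that a chain consists mostly of long runs of consecutive services
at one station, so that a law of large numbers holds along it. We may
then replace each $\sigma'$ by a multiple of $\omega$ with the same mean.
After this replacement, (\ref{eq:ibp}) removes the derivative, and weak
convergence applies.

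We need three lemmas. The first counts the visits near a level. It
controls both the discontinuities of $F$ and the number of switches.

\begin{lem}\label{lem:cross}
Fix $a\neq0$ and $\kappa>0$. Let $\nu$ be the number of events at times
$t\in(0,\ell]$ such that $|a\cdot Q(t-)-y|\leq\kappa$. Then
$\|\nu\|_q\leq C\eps\ell$ for all $\ell\geq N$, all $y\in\RR$ and all
initial states, where $C$ may depend on $a$ and $\kappa$.
\end{lem}

\begin{proof}
The process $U=a\cdot(Q-X+M)$ stays within a constant of $a\cdot Q$. It
is the sum of the martingale $a\cdot M$ and of a continuous process. The
variation of the latter on any interval is at most the increase of
$\Pi(t)=C_0(\eps t+\sum_iY_i(t))$, for some constant $C_0\geq1$. We first
find constants $r\geq1$ and $c>0$ such that, from every state,
\begin{equation}\label{eq:escape}
\PP\bigl(|U(r)-U(0)|\geq1\text{ or }\Pi(r)\geq1\bigr)\geq c .
\end{equation}

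Since $R$ is invertible, $a\cdot R_i\neq0$ for some station $i$. We may
assume that $\PP(Y_i(r)\geq1)<1/2$. By Wald's identity, the mean number
of services begun at $i$ in $(0,r]$ is then at least $\mu_ir/2-C$. The
terms of (\ref{eq:Xcirc}) are martingale differences when revealed one at
a time, and the variance of $\sigma_{i,k}$ is bounded below by
\ref{ass:uniform}. Hence $\EE(a\cdot X^\circ(r))^2\geq cr-C$. As
$\|M(r)-M(0)-X^\circ(r)\|_2\leq C$, we can fix $r$ so that
$\|a\cdot(M(r)-M(0))\|_2\geq4$. The fourth moment is bounded, so the
Paley--Zygmund inequality gives
$\PP(|a\cdot(M(r)-M(0))|\geq2)\geq c$. This implies (\ref{eq:escape}).

Let $\tau_1$ be the first event time at which
$|a\cdot Q(t-)-y|\leq\kappa$, and let $\tau_{k+1}$ be the first such time
after $\tau_k+r$. Let $n$ be the number of $k$ with $\tau_k\leq\ell$.
Call $k\leq n$ a success if the event in (\ref{eq:escape}) occurs on
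$[\tau_k,\tau_k+r]$.

Put $h(v)=\sqrt{1+(v-y)^2}$. For consecutive points $s<s'$ of the
sequence $0,\tau_1,\tau_1+r,\dots,\tau_n,\tau_n+r$, consider
\[
h(U(s'))-h(U(s))-h'(U(s))\bigl(U(s')-U(s)\bigr)\geq0 .
\]
The sum of these terms is at most
\[
\sup_{t\leq\ell+r}|U(t)-U(0)|+\Pi(\ell+r)
+\sup_{t\leq\ell+r}\Bigl|\int_0^t\gamma\,d(a\cdot M)\Bigr|,
\]
where $\gamma$ is predictable and $|\gamma|\leq1$. By
Lemma~\ref{lem:moments} and the Burkholder--Davis--Gundy inequality, this
has norm at most $C(\sqrt\ell+\eps\ell)\leq C\eps\ell$.

Now $|U(\tau_k)-y|\leq C$. So each success either adds a fixed positive
amount to the sum or adds $1$ to $\Pi$. The number of successes thus has
norm at most $C\eps\ell$ in every $L^q$. By (\ref{eq:escape}) and
Azuma's inequality, the probability that $n\geq k$ with fewer than $ck/2$
successes is exponentially small in $k$. Hence
$\PP(n\geq k)\leq C\min(1,\eps\ell/k)^{2q}$.

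Finally, the number of events in $[\tau_k,\tau_k+r]$ has bounded moments
given $\cF_{\tau_k}$. Therefore
$\|\nu\|_q\leq C\sum_k\PP(n\geq k)^{1/q}\leq C\eps\ell$.
\end{proof}

Following \cite{BL}, we bound an increment of $g_k$ by the
$dg_k$-measure of the closed interval crossed, and integrate over the
levels. Each node has at most one event at a given time, so the
intermediate states at time $t$ are within a constant of $Q(t-)$.
Lemma~\ref{lem:cross} and Minkowski's inequality then give, for all $t$
and all initial states,
\begin{equation}\label{eq:var}
\Bigl\|\sum_{t\leq t_e\leq t+N}|\Delta_e|\Bigr\|_q\leq\frac C\eps .
\end{equation}
The second lemma is the law of large numbers along chains.

\begin{lem}\label{lem:lln}
Let $\zeta_{i,k}=\zeta_i(\xi_{i,k},\beta_{i,k})$ be centered, with
$\|\zeta_{i,k}\|_2\leq C$. Let $\Lambda(\ell)$ be the maximum of
$|\sum\zeta_{i,k}|$ over all the connected portions of chains whose
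services begin in $(0,\ell]$. Then $\Lambda(\ell)/\ell\to0$ in
probability as $\eps\to0$, uniformly in $\ell\geq N$ and in the initial
state.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cross} with $a=\ee_i$ and $y=0$. With probability
tending to one, there are at most $\sqrt\eps\,\ell$ switches in
$(0,\ell]$, and at most $n=\lceil2\mu_i\ell\rceil$ fresh services begin at
station $i$ in that time. Number these fresh services from $1$. Those of
a portion of chain then form a union of at most $\eta n$ intervals of
$\{1,\dots,n\}$, with $\eta=C\sqrt\eps$.

Cut $\{1,\dots,n\}$ into blocks of length $m=\lceil\eta^{-1/2}\rceil$.
The blocks contained in the union contribute at most the sum of the
absolute values of all the block sums, whose mean is at most
$Cn/\sqrt m$. At most $2\eta nm$ other indices belong to the union. By
the Cauchy--Schwarz inequality, they contribute at most
$(2\eta nm\sum_{k\leq n}\zeta_{i,k}^2)^{1/2}$, whose mean is at most
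$Cn\sqrt{\eta m}$. Neither bound depends on the union, and both means are
$O(\eta^{1/4}n)$.
\end{proof}

The third lemma shows that perturbations are forgotten in a time of order
$N$. Let $L(t)$ be $t$ minus the earliest origin of a chain of a service
whose closed time interval contains $t$. Put $L(t)=0$ if there is no such
service. For a single queue, $L(t)$ is the age of the current busy
period, and the lemma takes the place of the assumption on busy periods
in \cite{BL}. By truncating chains, we see that every chain of an event
at or after time $t$ has its origin at or after $t-L(t)$. Likewise,
$L(t)\geq t-s$ implies $L(t')\geq t'-s$ for $s\leq t'\leq t$.

\begin{lem}\label{lem:memory}
For all $t\geq0$, $y\geq1$ and all initial states,
$\PP(L(t)\geq yN)\leq C\bar x^{4q}y^{-q}$.
\end{lem}

\begin{proof}
We first show that, for $\ell\geq N$ and from any state,
\begin{equation}\label{eq:onestep}
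\PP(L(2\ell)=2\ell)\leq\frac18+\frac C{\ell^{3/2}}\int_\ell^{2\ell}\|Q(t)\|_2\,dt .
\end{equation}
Take $c_i=1$ and $n_i=\lceil3\mu_i\ell\rceil$ in (\ref{eq:Omega}), and
let $\mu_*=\min_{i\in I}\mu_i$. For small $\eps$, the following three
properties hold together with probability at least $7/8$:
\begin{itemize}
\item all the services begun in $(0,2\ell]$ are selected;
\item no selected service and no initial residual service is longer than
$\ell/4$;
\item $\Lambda(2\ell)\leq\mu_*\ell/4$, for
$\zeta_{i,k}=\omega_{i,k}-\mu_i\sigma_{i,k}$.
\end{itemize}
Suppose that they hold and that a chain covers $[0,2\ell]$. Its services
inside $(0,\ell)$ have total length at least $\ell/2$, so their weights
$\omega$ add up to at least $\mu_*\ell/4$. The same is true inside
$(\ell,2\ell)$. Since $\omega$ is bounded, the chain has at least $c\ell$
events in $(\ell,2\ell)$, and each of them has $\Omega_e\geq\mu_*\ell/4$.
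All the $\Omega_e$ are non-negative, so (\ref{eq:ibp}) gives
\[
c\ell^2\Bigl(\PP(L(2\ell)=2\ell)-\frac18\Bigr)
\leq\EE\sum_{\ell\leq t_e<2\ell}\Omega_e
=-\int_\ell^{2\ell}\EE\Bigl[\Psi\sum_{i\in I}D_i(t)\Bigr]dt .
\]
By (\ref{eq:flow}),
\begin{equation}\label{eq:D}
(D_i(t))_{i\in I}=R^{-1}\Bigl(Q(0)-Q(t)-\sum_{i\in S}D_i(t)R_i+\Xi(t)\Bigr).
\end{equation}
The variable $\Psi$ is centered and independent of the sources, and
$\Xi(t)$ is centered given all the durations and marks. Only $Q(t)$
therefore contributes to the expectation. Since
$\|\Psi\|_2\leq C\sqrt\ell$, we obtain (\ref{eq:onestep}).

We may now assume that $y\geq4$ and $t\geq yN$. Cut $[t-yN,t]$ into
$k=\lfloor\sqrt y/2\rfloor$ intervals $[s_j,s_{j+1}]$ of equal length
$2\ell$, so that $\ell\geq\sqrt y\,N$. Put
$E_j=\{L(s_{j+1})\geq2\ell\}$ and $p_j=\PP(E_j\mid\cF_{s_j})$. If
$L(t)\geq yN$, all the $E_j$ occur.

Apply (\ref{eq:onestep}) from the state $x(s_j)$. Jensen's inequality and
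Lemma~\ref{lem:moments}-(iii) give
$\|(p_j-1/8)^+\|_{4q}\leq C\bar xy^{-1/4}$. Hence
$\PP(p_j>1/4)\leq C\bar x^{4q}y^{-q}$. The probability that $p_j>1/4$ for
more than $k/2$ indices is at most twice this bound. On the other hand,
successive conditioning gives
\[
\EE\prod_j\mathbf 1_{E_j}4^{\mathbf 1\{p_j\leq1/4\}}\leq1 .
\]
So the probability that all the $E_j$ occur, with $p_j\leq1/4$ for at
least $k/2$ indices, is at most $2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence along which $\eps\to0$, $T/N\to\infty$ and the
parameter tends to some $u\in\cU$. Define
\[
H_k=\eps^3\sum_{kN\leq t_e<(k+1)N}t'_e\Delta_e .
\]

\emph{Step 1: moment bounds.}
For $t_e\in[kN,(k+1)N]$, Lemma~\ref{lem:chain} bounds $|t'_e|$ by
$|\dot b|$ times
\[
\Gamma_k=\sum\bigl(1+K_i(\xi_{i,j})\bigr),
\]
where the sum is over the services $(i,j)$ begun in
$[kN-L(kN),(k+1)N]$. Over a deterministic interval of length $yN$,
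$y\geq1$, the same sum has norm at most $CyN$. Split according to the
dyadic size of $L(kN)/N$, and use Lemma~\ref{lem:memory} and H\"older's
inequality. This gives $\|\Gamma_k\|_q\leq CN$. With (\ref{eq:var}), we
find that $\|H_k\|_2\leq C$ and that, for $n=\lfloor T/N\rfloor$,
\begin{equation}\label{eq:blocks}
\Bigl\|\phi_{\eps,T}-\frac1n\sum_{k<n}H_k\Bigr\|_2\leq\frac Cn .
\end{equation}

\emph{Step 2: replacement of the perturbation.}
Fix an integer $\ell\geq1$. For $k\geq\ell$, view the network as
restarted at time $s=(k-\ell)N$. In (\ref{eq:Omega}), take
$c_i=\EE\sigma'_{i,1}$ and $n_i=\lceil\mu_i(\ell+2)N\rceil$. Define
$\tilde H_k$ in the same way as $H_k$, with $\Omega_e$ in place of
$t'_e$. Since $|\Omega_e|\leq C\Gamma_k$, we have
$\|\tilde H_k\|_2\leq C$, with $C$ independent of $\ell$.

With probability tending to one, all the services begun in $(s,(k+1)N]$
are selected. If in addition $L(kN)<\ell N$, the chains of the events in
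the block consist of selected services. In that case $t'_e-\Omega_e$ is
the sum along a chain of the centered variables
$\sigma'_{i,j}-c_i\omega_{i,j}$. By Lemma~\ref{lem:lln}, the maximum of
$|t'_e-\Omega_e|$ over the block is then $o(N)$ in probability. Using
(\ref{eq:var}), the $L^2$ bounds and Lemma~\ref{lem:memory}, we obtain
\begin{equation}\label{eq:replace}
\limsup_{\eps\to0}\ \sup_{k\geq\ell}\EE|H_k-\tilde H_k|\leq C/\ell .
\end{equation}

\emph{Step 3: passage to the limit.}
By (\ref{eq:ibp}), $\EE[\tilde H_k\mid\cF_s]=g_\eps(x(s))$, where
\[
g_\eps(x)=\EE_x\Bigl[\eps\Psi\int_\ell^{\ell+1}F(\eps Q(Nt))\,dt\Bigr].
\]
As $\Psi$ is centered, we may subtract $F(\eps Q(0))$ inside the
integral. Lemma~\ref{lem:moments}-(ii) then shows that $g_\eps$ is
bounded by a constant depending on $\ell$.

If $\eps Q(0)\to z$, then $(\eps Q(N\cdot),\eps\Psi)$ converges in
distribution by fact (B1) of the appendix. Here we use that
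$\EE\psi_{i,k}^2$ and $\EE\psi_{i,k}\sigma_{i,k}=1$ do not depend on
$\eps$, and that the $c_i$ converge. By (B3) and uniform integrability,
$g_\eps(x)$ converges to a limit $g(z)$. The function $g$ depends only on
$\ell$, $u$ and $\dot b$. Let $\gamma_\ell(u)$ be its mean under the
stationary law of $Z$. Lemma~\ref{lem:average} of the appendix gives
\begin{equation}\label{eq:condmean}
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup_{k\geq\ell+m}
\EE\bigl|\EE[\tilde H_k\mid\cF_{(k-\ell-m)N}]-\gamma_\ell(u)\bigr|=0 .
\end{equation}

\emph{Step 4: averaging over the blocks.}
Since $H_k$ is $\cF_{(k+1)N}$-measurable, the variables
$H_k-\EE[H_k\mid\cF_{(k-\ell-m)N}]$ are orthogonal when their indices
differ by more than $\ell+m$. They are bounded in $L^2$, so their average
tends to zero in $L^2$ as $n\to\infty$. Combining this with
(\ref{eq:blocks})--(\ref{eq:condmean}) and letting $m\to\infty$, we get
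\[
\limsup\EE|\phi_{\eps,T}-\gamma_\ell(u)|\leq C/\ell .
\]
Thus $\gamma_\ell(u)$ is a Cauchy sequence in $\ell$, and $\phi_{\eps,T}$
converges in $L^1$ to its limit $\gamma(u)$.

This holds along every sequence of parameters tending to $u$, with the
same limit. Hence $\gamma$ is continuous and the convergence is uniform
on compact sets. Finally,
\[
J_{\eps,T}(b+h\dot b,B)-J_{\eps,T}(b,B)
=\int_0^h\EE\phi_{\eps,T}(b+v\dot b,B)\,dv ,
\]
and $J_{\eps,T}\to J$ by (\ref{eq:values}). Therefore
$\partial_{\dot b}J=\gamma$.
\end{proof}

Assumption~\ref{ass:uniform} cannot be dropped, even for the mean
population of a network without feedback.

\begin{example}\label{ex:lattice}
Two sources each emit a customer at times $1,2,\dots$ A customer of the
first source enters station $1$ with probability $1/2-\eps$, and is
otherwise rejected. The customers of the second source and those leaving
station $1$ go to station $2$, and then leave. The service times are the
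constants $2+\theta_1$ and $2/3-\theta_2$. Assumption~\ref{ass:model}
holds. We take $F(z)=z_1+z_2$, and differentiate with respect to $b_1$ at
$b=(0,1)$.

For $b$ near this point, the limit has $Z_2\equiv0$. The coordinate $Z_1$
is a reflected Brownian motion with variance $1/4$ and drift
$-(1-b_1/4)$. Therefore
\[
J=\frac1{8-2b_1},\qquad \partial_{b_1}J=\frac1{32}\quad\text{at }b_1=0 .
\]

When $b_1=0$, customers leave station $1$ at integer times. Because of
the second source, station $2$ is busy on every interval $[n,n+1/2]$,
$n\geq1$. If departures from station $1$ are delayed by at most $1/2$,
the exit times from the network do not change, and neither does the total
population. Hence $\phi_{\eps,T}=0$ for every small $\eps$ and every $T$.

The right derivative of $J_\eps$ is zero as well. Indeed, fix $\eps$ and
let $\theta_1=h>0$. Station $2$ has a bounded workload and forgets its
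state in a bounded time. The population at time $t$ can therefore change
only if a busy period of station $1$ with more than $1/(2h)$ customers
comes within a bounded distance of $t$. This has a probability which is
exponentially small in $1/h$, uniformly in $t$. By the Cauchy--Schwarz
inequality, $J_\eps$ changes by $o(h)$.
\end{example}

\section{Other parameters of the network.}\label{sec:other}

We turn to a direction $\dot B$ of the routing matrix. The rows of the
sources are included. This covers admission probabilities and, by
thinning, the rate of any Poisson stream. The sample path derivative is
now zero almost surely, so IPA does not apply directly.

\begin{thm}\label{thm:routing}
Under the hypotheses of Theorem~\ref{thm:main}, $\partial_{\dot B}J$
exists and is continuous on $\cU$. Moreover
$\partial_{\dot B}J_{\eps,T}\to\partial_{\dot B}J$, uniformly on compact
subsets of $\cU$, as $\eps\to0$ and $\eps^2T\to\infty$.
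\end{thm}

The first part of the next corollary is the precise form of
(\ref{eq:goal}).

\begin{cor}\label{cor:routing}
Under the same hypotheses:
\begin{enumerate}
\item $J$ is continuously differentiable on $\cU$. On every compact
convex subset of $\cU$, the Lipschitz constant of $J_\eps-J$ tends to zero
with $\eps$.
\item Suppose that $\sigma_{i,k}(\theta)=(1+\theta_i)\sigma_{i,k}(0)$. Let
$\dot\lambda$ be the derivative of $\lambda(P)$ at $P^\circ$ in the
direction $\dot B$, and put $\dot b_i=\dot\lambda_i/\lambda_i(P^\circ)$.
Then the IPA estimate in the direction $\dot b$ converges in $L^1$ to
$\partial_{\dot B}J$, as $\eps\to0$ and $\eps^2T\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from the two theorems, applied to a basis of directions,
as in Corollary~\ref{cor:main}. For (ii), note that $J(u)$ depends only
on $\delta(u)$, and that
$\delta(\dot b,0)=-\dot\lambda=\delta(0,\dot B)$.
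\end{proof}

Ho and Cao~\cite{HC85} proposed converting routing sensitivities into
service sensitivities, on the basis of the product form. Part (ii) shows
that such a conversion is asymptotically exact without product form.

To prove the theorem, we show that an additional customer is forgotten in
a time of order $N$. The comparison with and without one customer is in
the spirit of \cite{BV}. The device of placing a whole route at the head
of the sequences of destinations comes from Baccelli and Foss~\cite{BF}.

\begin{lem}\label{lem:phantom}
Let $x^+$ be the state $x$ with one more customer at station $j$. For
every integer $\ell\geq2$ and every bounded interval
$A\subset[\ell N,\infty)$,
\[
\Bigl|\EE_{x^+}\int_AF(\eps Q(t))\,dt-\EE_x\int_AF(\eps Q(t))\,dt\Bigr|
\leq\frac{C\bar x^8}{\eps\ell}.
\]
\end{lem}

\begin{proof}
Construct the network started from $x$. Write the successive durations at
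station $i$ as $(r_i,\sigma_{i,2},\sigma_{i,3},\dots)$, where $r_i$ is the
residual service time if the station is busy and a full service time
otherwise.

Draw an independent route from $j$ to the outside, and let $m_i$ be its
number of visits to $i$. Place its steps, in order, at the head of the
sequences of destinations. The new sequences have the original law,
because following a route through i.i.d.\ sequences leaves i.i.d.\
remainders which are independent of the route. With these destinations
and the initial population of $x^+$, consider the durations
\begin{align*}
\text{system }0:&\quad(0,\dots,0,\;r_i,\;\sigma_{i,2},\dots),
 \quad\text{with $m_i$ zeros},\\
\text{system }1:&\quad(r_i,\;\hat\sigma_{i,1},\dots,\hat\sigma_{i,m_i},\;
 \sigma_{i,2},\dots),
\end{align*}
where the $\hat\sigma_{i,k}$ are new independent service times. In system
$0$, the whole route is executed at time $0$, and what remains is the
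network started from $x$. System $1$ has the law of the network started
from $x^+$.

For $v\in(0,1)$, define system $v$ by interpolating the durations
linearly. Only the first $m_i+1$ durations at each station vary. Their
total change is at most $\Gamma=\sum_i(2r_i+\sum_k\hat\sigma_{i,k})$,
which has bounded moments. By Lemma~\ref{lem:chain}, the event times of
system $v$ are within $\Gamma$ of those of system $0$. Consequently, in
system $v$, the number of events in an interval of length $N$ has norm at
most $CN$, and $\|Q(t)\|_q\leq C\bar x/\eps$. Moreover
$|\partial_vt_e|\leq\Gamma$, and this derivative vanishes unless a chain
of $e$ contains a varying duration.

Let $\tau_v\leq\tau_0+\Gamma$ be the time at which all the varying
durations have been completed. Let $\mathcal V_k$ be the sum of
$|\Delta_e|$ over $[kN,(k+1)N]$ in system $v$. The derivative in $v$ of
the integral over $A\cap[kN,(k+1)N]$ is bounded by
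$\Gamma\mathcal V_k(\mathbf 1_E+\mathbf 1_{E'})$, where
\[
E=\{\tau_v>kN/2\},\qquad E'=\{\tau_v\leq kN/2,\ L(kN)\geq kN/2\}.
\]

If $\tau_0>t$, then $D_i(t)=0$ for some station of the network started
from $x$. By (\ref{eq:D}), $\|D_i(t)-\lambda_it\|_q\leq
C(\bar x/\eps+\sqrt t)$. Taking $t=kN/4$, we obtain
$\PP(E)\leq C(\bar x\eps/\sqrt k)^{12}$. Since $\|\mathcal V_k\|_3\leq CN$,
H\"older's inequality gives
$\EE[\Gamma\mathcal V_k\mathbf 1_E]\leq C\bar x^4k^{-2}$.

Outside $E$, system $v$ evolves after time $kN/2$ as the original network
does from its current state. We may therefore apply (\ref{eq:var}) and
Lemma~\ref{lem:memory}, which give
$\|\mathcal V_k\mathbf 1_{E'}\|_3\leq C/\eps$ and
$\PP(E')\leq C\bar x^{24}k^{-6}$. Hence
$\EE[\Gamma\mathcal V_k\mathbf 1_{E'}]\leq C\bar x^8k^{-2}/\eps$. It
remains to sum over $k\geq\ell$ and to integrate in $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
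For an event $e$ of node $i$ with destination $j$, put
$\pi_e=\dot B_{ij}/P_{ij}$. This variable is bounded, and is centered
given the past. Given the durations, the number of destinations that can
be used before $T$ is bounded by a variable with finite moments. The
likelihood ratio formula therefore applies:
\[
\partial_{\dot B}J_{\eps,T}
=\frac\eps T\,\EE\sum_{t_e\leq T}\pi_e\int_{t_e}^TF(\eps Q(t))\,dt .
\]
Split each integral at $\min(T,t_e+\ell N)$.

For the later part, condition on the history up to $t_e$, with the
destination of $e$ left out. Let $x_e$ be the state at $t_e$ without the
customer routed by $e$. Since $\sum_j\dot B_{ij}=0$, we may subtract the
mean of the integral for the network started from $x_e$. By
Lemma~\ref{lem:phantom}, the later parts contribute at most
\[
\frac C{\ell T}\,\EE\sum_{t_e\leq T}\bar x_e^8\leq\frac C\ell .
\]
The last inequality follows from Lemma~\ref{lem:moments} and the
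Cauchy--Schwarz inequality, applied on each interval of length $N$.

Put $\Sigma(t)=\eps\sum_{t_e\leq Nt}\pi_e$. The earlier parts add up to
\[
\frac NT\int_0^{T/N}\EE\bigl[F(\eps Q(Nt))\bigl(\Sigma(t)-\Sigma(t-\ell)\bigr)\bigr]dt .
\]
Up to end terms which vanish as $T/N\to\infty$, this is an average of the
numbers $\EE g_\eps(x(kN))$, where now
\[
g_\eps(x)=\EE_x\int_\ell^{\ell+1}F(\eps Q(Nt))
\bigl(\Sigma(t)-\Sigma(t-\ell)\bigr)\,dt .
\]
As in Step 3 above, $g_\eps$ is bounded, and by (B1) and (B3) it
converges when $\eps Q(0)$ does. By Lemma~\ref{lem:average}, along any
sequence of parameters tending to $u$, the earlier parts converge to a
number which depends only on $\ell$ and $u$. We let $\ell\to\infty$ and
identify the limit exactly as at the end of Step 4.
\end{proof}

\section{Implementation of the estimates.}\label{sec:estimate}

The estimate (\ref{eq:ipa}) needs one register for each station.
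Differentiating (\ref{eq:lindley}) gives
\[
t'_{i,k}=\sigma'_{i,k}+
\begin{cases}
t'_{i,k-1}&\text{if }A_{i,k}<t_{i,k-1},\\
A'_{i,k}&\text{if }A_{i,k}>t_{i,k-1},\\
\max(t'_{i,k-1},A'_{i,k})&\text{if }A_{i,k}=t_{i,k-1}.
\end{cases}
\]
Here $A'_{i,k}$ is the derivative of the event which brings the $k$-th
customer, simultaneous arrivals being ranked by their derivatives. Thus a
customer who finds a station idle hands it the register of the station
just left, or zero if the customer comes from outside. At each event, one
adds $t'_e\Delta_e$ to a running total. The marks $\beta$ appear only in
the proof and are never simulated.

For a routing derivative, one first solves the linear system
\[
\dot\lambda_j=\sum_{i\in I\cup S}\lambda_i\dot B_{ij}
+\sum_{i\in I}\dot\lambda_iP^\circ_{ij},\qquad j\in I,
\]
and then runs the same recursion in the direction given by
Corollary~\ref{cor:routing}-(ii). Unlike the service estimate, this one is
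in general biased at a fixed load, and its bias vanishes in the limit.

The condition $\eps^2T\to\infty$ is the natural one. If $\eps^2T$ stays
bounded, the run corresponds to a bounded time interval for $Z$, and even
the time average of a scaled queue length fails to converge to its
stationary mean. Our results give no rate of convergence in $\eps$. They
also leave open the case of networks with several classes of customers,
where Lemma~\ref{lem:chain} fails.

\section*{Appendix: the Brownian limit.}

Let $R^\circ$ be the matrix $R$ at $P^\circ$. By Harrison and
Reiman~\cite{HR}, for $z\geq0$ and a continuous path $W$ with $W(0)=0$,
there is a unique pair $(Z,Y)$ such that
\[
Z(t)=z+W(t)-R^\circ\delta(u)t+R^\circ Y(t)\geq0,
\]
where each $Y_i$ is continuous, non-decreasing, starts at zero, and
increases only when $Z_i=0$. We use the following three facts.

\medskip\noindent
(B1) \emph{Convergence} (Reiman~\cite{Rei}). Let $\eps\to0$, with the
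parameter tending to $u$ and $\eps Q(0)\to z$. Then
$(\eps X(N\cdot),\eps Q(N\cdot))$ converges in distribution, uniformly on
compact time intervals, to $(W,Z)$. Here $W$ is a Brownian motion whose
covariance does not depend on $u$.

This is obtained from Donsker's theorem for the durations and
destinations, a random time change, and the continuity of the reflection
map. The convergence therefore holds jointly with the rescaled partial
sums of further bounded centered functions of the same i.i.d.\ variables
and of their marks, provided that their covariances converge. The sums
$\eps\Psi$ and $\Sigma$ are of this kind. The initial ages play no role,
because the residual durations are tight by \ref{ass:model}-(iii).

Under \ref{ass:uniform}, the covariance of $W$ is positive definite,
since it is at least
$\sum_{i\in I}\mu_i^3\operatorname{Var}(\sigma_{i,1})R_i^\circ(R_i^\circ)^{\top}$,
evaluated at $\theta=0$.

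\medskip\noindent
(B2) \emph{Ergodicity} (Harrison and Williams~\cite{HW}, Budhiraja and
Lee~\cite{BuL07}). If $u\in\cU$ and the covariance is positive definite,
$Z$ has a unique stationary law $\varpi_u$, which has finite moments. For
every measurable $g$ of at most linear growth,
$\EE_zg(Z(t))\to\varpi_u(g)$ as $t\to\infty$, uniformly for bounded $z$.
By definition, $J(u)=\varpi_u(F)$.

\medskip\noindent
(B3) \emph{Discontinuities.} For $a\neq0$, the process $a\cdot Z$ is a
continuous semimartingale whose quadratic variation is a positive
multiple of time. By the occupation time formula, it spends no time in
any given countable set. Hence, for $F$ of the form (\ref{eq:F}), the
functionals used above are almost surely continuous at the limiting path.

\medskip
We combine these facts in the form in which they are needed.

\begin{lem}\label{lem:average}
Let $\eps\to0$, with the parameter tending to $u\in\cU$, and let the
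network start empty. Suppose that $|g_\eps(x)|\leq C\bar x$, and that
$g_\eps(x)\to g(z)$ whenever the scaled queue lengths of $x$ tend to $z$.
Then
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup_{s\geq mN}
\EE\bigl|\EE[g_\eps(x(s))\mid\cF_{s-mN}]-\varpi_u(g)\bigr|=0 .
\]
\end{lem}

\begin{proof}
Suppose that $\eps Q(0)\to z$. By (B1) and Lemma~\ref{lem:moments}-(iii),
$\EE_xg_\eps(x(mN))$ tends to $\EE_zg(Z(m))$. By (B2) and compactness,
for every fixed $\kappa$,
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup_{\bar x\leq\kappa}
|\EE_xg_\eps(x(mN))-\varpi_u(g)|=0 .
\]
Apply this to the state at time $s-mN$. By Lemma~\ref{lem:moments}-(iii),
the states with $\bar x>\kappa$ contribute at most $C/\kappa$. Let
$\kappa\to\infty$.
\end{proof}

In particular, the choice $g_\eps(x)=\EE_x\int_0^1F(\eps Q(Nt))\,dt$
gives
\begin{equation}\label{eq:values}
J_{\eps,T}(u)\longrightarrow J(u)
\qquad\text{as }\eps\to0\text{ and }\eps^2T\to\infty,
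\end{equation}
which is the interchange of limits of \cite{GZ,BuL09} in the present
setting.

\end{document}
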